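\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\br}[2]{\langle #1;#2\rangle}

\title{Raising operators of row type\\ for Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit $q$-difference operators which add a first row to the Koornwinder polynomials, and deduce an integrality theorem of type $BC$.
\end{abstract}
\maketitle

\section{Introduction}

Let $P_\lambda(x)=P_\lambda(x;a,b,c,d;q,t)$ be the monic Koornwinder polynomial in $x=(x_1,\ldots,x_n)$ (\cite{K1}), over the field $\K=\mathbb Q(a,b,c,d,q,t)$. Its \emph{integral form} will be $J_\lambda(x)=c^-_\lambda\, c^+_\lambda(t^n)P_\lambda(x)$, where
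\begin{equation}\label{c}
c^-_\lambda=\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}),\qquad
c^+_\lambda(\tau)=\prod_{(i,j)\in\lambda}(1-abcd\,\tau^2q^{\lambda_i+j-2}t^{-\lambda'_j-i}).
\end{equation}
We look for a $q$-difference operator $B_m$ in $x$, with coefficients depending on one more variable $x_0$, such that
\begin{equation}\label{raise}
B_mJ_\lambda(x_1,\ldots,x_n)=J_{(m,\lambda)}(x_0,x_1,\ldots,x_n)
\qquad\text{for all }\lambda\subset(m^n).
\end{equation}
Here $(m,\lambda)=(m,\lambda_1,\lambda_2,\ldots)$, and the six parameters are the same on both sides. Such operators generate all Koornwinder polynomials:
\begin{equation}\label{create}
J_\lambda(x_1,\ldots,x_n)=B_{\lambda_1}B_{\lambda_2}\cdots B_{\lambda_n}1,
\end{equation}
where $B_{\lambda_i}$ acts on $x_{i+1},\ldots,x_n$ and brings in $x_i$.

For the integral forms $J^A_\lambda(x;q,t)$ of the Macdonald polynomials, Kajihara and Noumi \cite{KN} showed that there is a unique $q$-difference operator of order $\le m$ which sends $J^A_\lambda$, $\lambda\subset(m^n)$, to $J^A_{(m,\lambda)}$ if $\ell(\lambda)<n$ and to $0$ if $\ell(\lambda)=n$, and they computed it. Our aim is to extend this theorem to the six-parameter family. Their operator is recovered from ours by putting $a=b=c=d=0$, taking the part of top degree, and setting $x_0=0$ (Proposition \ref{limit}). The use of a dual Cauchy kernel, evaluated on geometric progressions, is taken from their paper.

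Operators of column type in type $A$ are due to Kirillov and Noumi \cite{KiN} and to Lapointe and Vinet \cite{LV}; a recent creation formula by rows is given in \cite{BD}. Kirillov and Noumi asked for raising operators for Koornwinder polynomials. Koornwinder \cite{K2} and Sahi \cite{S} discuss this problem and treat cases of low rank. The closest result for general $n$ is that of Rains \cite{R2}. He builds $P_\lambda$ from a difference operator adding a full column $(1^n)$ and an integral operator adding a variable and a part $0$, both of which shift $a,b,c,d$. The kernel that we use also appears there, in the branching rule of van Diejen and Emsiz \cite{DE}, and in the work of Masuda \cite{Ma}, who turns van Diejen's operators into operators of row type that are diagonal on the $P_\lambda$. For creation formulas by intertwiners, which pass through nonsymmetric polynomials, see \cite{CGR}. The present paper answers the question for rows; operators adding shorter columns are not treated.

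\medskip
We first state unique existence. Write $\tilde x=(x_0,x_1,\ldots,x_n)$ and $\bar u=u+u^{-1}$. For $\gamma\in\N^n$ put $q^\gamma x=(q^{\gamma_1}x_1,\ldots,q^{\gamma_n}x_n)$ and $T_{q,x}^\gamma f(x)=f(q^\gamma x)$.

\begin{thm}\label{T1}
For all $m,n\ge0$, exactly one operator of the form
\begin{equation}\label{form}
B_m=\sum_{\gamma\in\N^n,\ |\gamma|\le m}f_\gamma(\tilde x)\,T_{q,x}^\gamma,
\qquad f_\gamma\in\K(\tilde x),
\end{equation}
satisfies \eqref{raise}. It is $\mathfrak S_n$-invariant, and each $f_\gamma$ is a polynomial in $\bar x_0,t,a,b,c,d$ over $\mathbb Q(q,x)$.
\end{thm}

The explicit formula needs some notation. Put $\br u{u'}=\bar u-\bar u'$, $(u)_k=(u;q)_k=\prod_{i=0}^{k-1}(1-q^iu)$, and
\[
v(u)=\frac{1-qu}{1-u},\qquad
w(u)=\frac{(1-au)(1-bu)(1-cu)(1-du)}{(1-u^2)(1-tu^2)}.
\]
A \emph{splitting} $\pi=(Y_1,\ldots,Y_5)$ of $y=(y_1,\ldots,y_m)$ is a distribution of its entries among five classes, which may be empty. With $Y^{-1}=\{s^{-1}:s\in Y\}$, we attach to it
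\[
A=Y_1^{-1}\cup Y_5,\qquad L=Y_2^{-1}\cup Y_4,\qquad r=|A|+|L|,
\]
and the products
\begin{align}
W_\pi(y)={}&\prod_{s\in A\cup L}\Big(w(s)\prod_{s'\in Y_3}v(ss')v(s/s')\Big)
\prod_{s\in A,\ s'\in L}v(ss')v(s/s')\label{W}\\
&\cdot\prod_{\{s,s'\}\subset A}v(ss')v(tss')
\prod_{\{s,s'\}\subset L}v(ss')v\Big(\frac1{tss'}\Big),\notag\\
H_\pi(y;\tau)={}&(-1)^{|A|}\tau^rq^{\binom r2}
(\tau q^r)_{m-r}\,(abcd\,\tau q^{m-1}/t)_{m-r}\,W_\pi(y),\label{H}
\end{align}
where $\{s,s'\}$ runs over two-element subsets. For $\alpha=(\alpha_0,\ldots,\alpha_n)\in\N^{n+1}$ with $|\alpha|=m$, let
\[
p_\alpha=(x_0,qx_0,\ldots,q^{\alpha_0-1}x_0,\ \ldots,\ x_n,qx_n,\ldots,q^{\alpha_n-1}x_n).
\]
A splitting of $p_\alpha$ is \emph{monotone} if the class number weakly increases along each progression $x_j,qx_j,\ldots$\,. Monotone splittings thus correspond to the ways of writing $\alpha$ as an ordered sum of five multi-indices.

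\begin{thm}\label{T2}
The operator of Theorem \ref{T1} is
\begin{equation}\label{B}
B_m=\sum_{\alpha\in\N^{n+1},\ |\alpha|=m}b_\alpha(\tilde x)\,\phi_\alpha,
\end{equation}
where
\begin{equation}\label{b}
b_\alpha(\tilde x)=\sum_{\pi\ \mathrm{monotone}}H_\pi(p_\alpha;t^{n+1})
\prod_{i=0}^n\ \prod_{s\in tA\cup L\cup Y_3}\br{x_i}{s}
\end{equation}
and
\begin{equation}\label{phi}
\phi_\alpha=\prod_{0\le j<i\le n}\br{q^{\alpha_i}x_i}{q^{\alpha_j}x_j}
\sum_{\gamma}
\frac{\prod_{1\le i<j\le n}\br{q^{\gamma_i}x_i}{q^{\gamma_j}x_j}}
{\prod_{i=1}^n\prod_{(j,k)\ne(i,\gamma_i)}\br{q^{\gamma_i}x_i}{q^kx_j}}\;T_{q,x}^\gamma .
\end{equation}
In \eqref{phi}, $\gamma\in\N^n$ is subject to $\gamma_i\le\alpha_i$ $(1\le i\le n)$, and $(j,k)$ to $0\le j\le n$, $0\le k\le\alpha_j$.
\end{thm}

In type $A$, raising operators give one of the proofs that the $(q,t)$-Kostka coefficients are polynomials (\cite{KiN}, \cite{LV}). Ours have a similar consequence. Let $R=\mathbb Z[a,b,c,d,q,t]$. Let $S_\mu(\xi;t)$ be the symmetric functions of \cite[III.4]{M}, so that $J^A_\lambda=\sum_\mu K_{\mu\lambda}(q,t)S_\mu$.

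\begin{thm}\label{T3}
\textup{(a)} The Laurent polynomial $J_\lambda(x)$ has its coefficients in $R$.

\textup{(b)} There are unique $k_{\mu\lambda}(\tau)\in R[t^{-1},\tau]$, $|\mu|\le|\lambda|$, such that for every $n\ge\ell(\lambda)$
\[
J_\lambda(x_1,\ldots,x_n)=\sum_\mu k_{\mu\lambda}(t^n)\,
S_\mu(x_1,x_1^{-1},\ldots,x_n,x_n^{-1};t).
\]
If $|\mu|=|\lambda|$, then $k_{\mu\lambda}(\tau)=c^+_\lambda(\tau)K_{\mu\lambda}(q,t)$.

\textup{(c)} For fixed $\lambda$, the $k_{\mu\lambda}(\tau)$ have no common factor in $R[t^{-1},\tau]$.
\end{thm}

The products \eqref{c} are those of Rains \cite{R1}. He showed in \S5 there that, once the factors involving $abcd$ are cleared, only binomials $1-q^it^j$ can remain in the denominators of $P_\lambda$. Part (a) names binomials that suffice, with multiplicities. Parts (b) and (c) say that $c^-_\lambda c^+_\lambda(\tau)$ is exactly the least common denominator of his lifted Koornwinder function \cite[\S7]{R1} in the basis $S_\mu$.

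\medskip
Section 2 collects the known results that we need. Uniqueness is proved in Section 3, and existence in Section 4 together with the formula for $\phi_\alpha$. The coefficients $b_\alpha$ are computed in Section 5. Section 6 contains the proof of Theorem \ref{T3}, and Section 7 the passage to type $A$.

\section{Koornwinder polynomials}

We quote here the facts on which the proofs rest.

\medskip
Let $\V_m(x)$ be the $\K$-space of symmetric polynomials in $\bar x_1,\ldots,\bar x_n$ of degree $\le m$ in each variable. It has dimension $\binom{m+n}{n}$. The $P_\lambda(x)$ with $\lambda\subset(m^n)$ form a basis, as do the Schur polynomials $s_\lambda(\bar x)=s_\lambda(\bar x_1,\ldots,\bar x_n)$. For $y=(y_1,\ldots,y_m)$ we write
\[
\check P_\mu(y)=P_\mu(y;a,b,c,d;t,q),\qquad
\Pi_n(x;y)=\prod_{i=1}^n\prod_{j=1}^m\br{x_i}{y_j}.
\]
With $\lambda^*=(n-\lambda'_m,\ldots,n-\lambda'_1)$, one has
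\begin{align}
\Pi_n(x;y)&=\sum_{\lambda\subset(m^n)}(-1)^{|\lambda^*|}s_\lambda(\bar x)\,s_{\lambda^*}(\bar y)\label{schur}\\
&=\sum_{\lambda\subset(m^n)}(-1)^{|\lambda^*|}P_\lambda(x)\,\check P_{\lambda^*}(y).\label{mimachi}
\end{align}
The first expansion is classical. The second is due to Mimachi \cite[Theorem 2.1]{Mi}; see also \cite[\S4]{R2}.

We next recall van Diejen's commuting operators (\cite{D1}, \cite[\S3]{D2}), in the variables $y$ and with $q$ and $t$ interchanged. For a splitting $\pi$ of $y$, let $T_\pi$ be the shift which multiplies the variables of $Y_5$ by $t$ and those of $Y_1$ by $t^{-1}$. Put $\sigma=(abcd/t)^{1/2}$ and
\begin{equation}\label{Dr}
D_r=\sigma^{-r}q^{-\binom r2-r(m-r)}\sum_{\pi:\ |A|+|L|=r}(-1)^{|L|}W_\pi(y)\,T_\pi
\qquad(0\le r\le m).
\end{equation}
Our $A$ and $L$ are the signed index sets $J$ and $L$ of \cite[\S3]{D2}, where $v$ and $w$ carry the additional factors $q^{-1/2}$ and $\sigma^{-1}$. With $\eta_k=\sigma q^{m-k}t^{\mu_k}$ and $\sigma_k=\sigma q^k$, van Diejen's theorem reads
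\begin{equation}\label{eigen}
D_r\check P_\mu=\varepsilon_r(\mu)\check P_\mu,\qquad
\varepsilon_r(\mu)=\sum_{i=0}^r(-1)^{r-i}e_i(\bar\eta_1,\ldots,\bar\eta_m)\,
h_{r-i}(\bar\sigma_0,\ldots,\bar\sigma_{m-r}).
\end{equation}

The part of top degree of $P_\lambda$ is the Macdonald polynomial \cite[\S5.2]{D1}, so that
\begin{equation}\label{top}
\lim_{s\to\infty}s^{-|\lambda|}J_\lambda(sx)=c^+_\lambda(t^n)\,J^A_\lambda(x).
\end{equation}
Finally, the evaluation formula of van Diejen and Sahi (see \cite[Theorem 4.1]{R2}) gives
\begin{equation}\label{eval}
J_\lambda(at^{n-1},\ldots,at,a)=\prod_{(i,j)\in\lambda}
\frac{1-q^{j-1}t^{n-i+1}}{at^{n-i}}\prod_{e\in\{b,c,d\}}(1-aeq^{j-1}t^{n-i}).
\end{equation}

\section{The kernel identity and uniqueness}

In this section condition \eqref{raise} is converted into a single identity for $\Pi_n$. We use the operator
\[
\mathcal D_N=\sum_\pi H_\pi(y;t^N)\,T_\pi ,
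\]
the sum being over all splittings of $y$.

\begin{lem}\label{Deig}
For every partition $\mu$ of length $\le m$,
\begin{equation}\label{Dmu}
\mathcal D_N\check P_\mu=\check P_\mu\prod_{k=1}^m
(1-q^{k-1}t^{N-\mu_k})(1-abcd\,q^{2m-k-1}t^{N+\mu_k-1}).
\end{equation}
\end{lem}

\begin{proof}
The divided difference of $Z^j$ at the nodes $\bar\sigma_0,\ldots,\bar\sigma_{m-r}$ is $h_{j-m+r}$ of these nodes. Hence that of $\prod_k(\bar\eta_k-Z)$ is $(-1)^{m-r}\varepsilon_r(\mu)$, and Newton's formula at $Z=\bar u$ gives
\[
\prod_{k=1}^m\br{\eta_k}{u}=\sum_{r=0}^m\varepsilon_r(\mu)\prod_{k=0}^{m-r-1}\br{\sigma_k}{u}.
\]
Multiply by $(-u)^m$, use $-u\br su=(1-u/s)(1-us)$, and take $u=\sigma t^Nq^{m-1}$. The left side becomes the product in \eqref{Dmu}. The right side becomes the eigenvalue of
\[
\sum_{r=0}^m(-u)^r\,(t^Nq^r)_{m-r}\,(abcd\,t^{N-1}q^{m-1})_{m-r}\,D_r .
\]
Since $u^r\sigma^{-r}q^{-\binom r2-r(m-r)}=t^{Nr}q^{\binom r2}$ and $(-1)^{r+|L|}=(-1)^{|A|}$, this operator is $\mathcal D_N$.
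\end{proof}

We apply $\mathcal D_{n+1}$ to the kernel in $n+1$ variables, and set
\[
\Psi(\tilde x;y)=\mathcal D_{n+1}\Pi_{n+1}(\tilde x;y).
\]

\begin{prop}\label{key}
The function $\Psi$ belongs to $\V_m(\tilde x)\otimes\V_n(y)$. An operator $B_m$ of the form \eqref{form} satisfies \eqref{raise} if and only if
\begin{equation}\label{kernel}
B_m\Pi_n(x;y)=\Psi(\tilde x;y).
\end{equation}
\end{prop}

\begin{proof}
Expand $\Pi_{n+1}$ by \eqref{mimachi}, as a sum over $\nu\subset(m^{n+1})$. If $\nu_1<m$, then $\mu=\nu^*$ has $\mu_1=n+1$, and the factor $k=1$ of \eqref{Dmu} vanishes. Otherwise $\nu=(m,\lambda)$ with $\lambda\subset(m^n)$, and $\nu^*=\lambda^*$, each complement being taken in its own rectangle. With $j=m+1-k$, the eigenvalue is then
\[
\theta_\lambda=\prod_{j=1}^m(1-q^{m-j}t^{\lambda'_j+1})(1-abcd\,q^{m+j-2}t^{2n-\lambda'_j}).
\]
This is the contribution of the first row of $\nu$ to $c^-_\nu c^+_\nu(t^{n+1})$. The cell $(i+1,j)$ of $\nu$ contributes the same factors as the cell $(i,j)$ of $\lambda$ does to $c^-_\lambda c^+_\lambda(t^n)$. Therefore
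\[
\Psi=\sum_{\lambda\subset(m^n)}(-1)^{|\lambda^*|}\theta_\lambda P_{(m,\lambda)}(\tilde x)\check P_{\lambda^*}(y),
\qquad
\theta_\lambda=\frac{c^-_{(m,\lambda)}c^+_{(m,\lambda)}(t^{n+1})}{c^-_\lambda c^+_\lambda(t^n)} .
\]
The first assertion follows. By \eqref{mimachi}, identity \eqref{kernel} means that $B_mP_\lambda=\theta_\lambda P_{(m,\lambda)}$ for all $\lambda\subset(m^n)$, which is \eqref{raise}.
\end{proof}

Uniqueness follows by the argument of \cite[Proposition 3.4]{KN}.

\begin{prop}\label{unique}
An operator of the form \eqref{form} which annihilates $\V_m(x)$ is zero.
\end{prop}

\begin{proof}
Suppose not, and choose $\gamma$ with $f_\gamma\ne0$ and $l=|\gamma|$ maximal. Since $\V_l(x)\subset\V_m(x)$, we have
\[
\sum_{|\beta|\le l}f_\beta\prod_{i=1}^n\prod_{j=1}^l\br{q^{\beta_i}x_i}{y_j}=0 .
\]
Substitute for $y_1,\ldots,y_l$ the elements $q^kx_i$ with $1\le i\le n$, $0\le k<\gamma_i$. The product indexed by $\beta$ vanishes exactly when $\beta_i<\gamma_i$ for some $i$. Only $\beta=\gamma$ remains, and we get $f_\gamma=0$, a contradiction.
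\end{proof}

A permutation of $x_1,\ldots,x_n$ preserves \eqref{raise}. Thus $B_m$ is unique and $\mathfrak S_n$-invariant, provided it exists.

\section{Existence and the operators $\phi_\alpha$}

We now solve \eqref{kernel}. The following lemma controls the dependence on the parameters.

\begin{lem}\label{Psi}
The Laurent polynomial $\Psi(\tilde x;y)$ has its coefficients in $R$.
\end{lem}

\begin{proof}
Since $\br{x_i}{s}=\br{x_i}{s^{-1}}$, we have
\begin{equation}\label{Psisum}
\Psi(\tilde x;y)=\sum_\pi H_\pi(y;t^{n+1})\prod_{i=0}^n\ \prod_{s\in tA\cup L\cup Y_3}\br{x_i}{s}.
\end{equation}
The factor $t^{(n+1)r}$ of $H_\pi$ clears the negative powers of $t$ in the double product, because $r\ge|A|$. Moreover $v(1/tu)=(q-tu)/(1-tu)$. Each term is therefore an element of $R[\tilde x^{\pm1},y^{\pm1}]$ divided by a product of binomials $1-y^\kappa$ and $1-ty^\kappa$ with $\kappa\in\mathbb Z^m\setminus\{0\}$. These binomials are primitive over the factorial ring $R$, and $\Psi$ is a Laurent polynomial over $\K$ by Proposition \ref{key}. Gauss's lemma gives the assertion.
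\end{proof}

By \eqref{schur} and Proposition \ref{unique}, the $\binom{m+n}{n}$ polynomials $\Pi_n(q^\gamma x;y)$, $|\gamma|\le m$, are linearly independent over $\K(\tilde x)$. They thus form a basis of $\K(\tilde x)\otimes\V_n(y)$, and \eqref{kernel} holds when the $f_\gamma$ are the coordinates of $\Psi$ in this basis. The basis is defined over $\mathbb Q(q,x)$, while $\Psi$ is a polynomial in $\bar x_0,t,a,b,c,d$ by Proposition \ref{key} and Lemma \ref{Psi}. Theorem \ref{T1} is proved.

\medskip
To compute $B_m$ we interpolate at the points $p_\alpha$. Lagrange bases for such points were constructed by Ito and Noumi \cite{IN}. The next lemma expresses the basis through the operators \eqref{phi}. It is a matrix inversion of the kind studied by Schlosser \cite{Sc}, and we prove it directly.

\begin{lem}\label{dual}
Let $F_\alpha(y)=\phi_\alpha\Pi_n(x;y)$. Then $F_\alpha(p_\beta)=\delta_{\alpha\beta}$ for all $\alpha,\beta\in\N^{n+1}$ with $|\alpha|=|\beta|=m$.
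\end{lem}

\begin{proof}
The elements $X_{jk}=q^kx_j+q^{-k}x_j^{-1}$ are pairwise distinct. Put
\[
\Omega(Z)=\prod_{j=0}^n\prod_{k=0}^{\alpha_j}(Z-X_{jk}),\qquad
\omega(Z)=\prod_{j=0}^n\prod_{k=0}^{\beta_j-1}(Z-X_{jk}).
\]
Then $\Pi_n(q^\gamma x;p_\beta)=\prod_{i=1}^n\omega(X_{i\gamma_i})$. In \eqref{phi} the denominator is $\prod_{i=1}^n\Omega'(X_{i\gamma_i})$, and the numerator is $\det(X_{i\gamma_i}^{\,n-l})_{1\le i,l\le n}$. Writing $Z_j=X_{j\alpha_j}$, we obtain by multilinearity
\[
F_\alpha(p_\beta)=\det(M_{il})_{1\le i,l\le n}\prod_{0\le j<i\le n}(Z_i-Z_j),
\qquad
M_{jl}=\sum_{k=0}^{\alpha_j}\frac{X_{jk}^{\,n-l}\,\omega(X_{jk})}{\Omega'(X_{jk})}.
\]
We define $M_{jl}$ by this formula for $j=0$ as well. Since $\deg\omega=m$ and $\deg\Omega=m+n+1$, the function $Z^{n-l}\omega/\Omega$ is $O(Z^{-2})$ at infinity for $l\ge1$. Its residues add up to zero, that is,
\begin{equation}\label{rows}
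M_{0l}+M_{1l}+\cdots+M_{nl}=0\qquad(1\le l\le n).
\end{equation}

If $\beta\ne\alpha$, then $\beta_j>\alpha_j$ for some $j$, and $M_{jl}=0$ for all $l$. For $j\ge1$ the determinant has a zero row. For $j=0$ its rows add up to zero by \eqref{rows}. In both cases it vanishes.

If $\beta=\alpha$, then $M_{il}=Z_i^{n-l}\big/\prod_{0\le j\le n,\,j\ne i}(Z_i-Z_j)$, and the determinant equals $\prod_{0\le j<i\le n}(Z_i-Z_j)^{-1}$.
\end{proof}

The $F_\alpha$ lie in $\K(\tilde x)\otimes\V_n(y)$, and their number is the dimension of this space. By Lemma \ref{dual} they form a basis, and
\[
\Psi(\tilde x;y)=\sum_{|\alpha|=m}\Psi(\tilde x;p_\alpha)\,\phi_\alpha\Pi_n(x;y).
\]
Each $\phi_\alpha$ has order $\le m$. Proposition \ref{key} and uniqueness now give \eqref{B}, with
\begin{equation}\label{bPsi}
b_\alpha(\tilde x)=\Psi(\tilde x;p_\alpha).
\end{equation}

\section{Computation of $b_\alpha(\tilde x)$}

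It remains to evaluate \eqref{Psisum} at $y=p_\alpha$.

\medskip
For two different entries $s,s'$ of $p_\alpha$, none of $s^{\pm2}$, $s^{\pm1}s'^{\pm1}$ equals $1$ or $t^{\pm1}$. No denominator of \eqref{W} vanishes, so we may substitute term by term.

Suppose that $\pi$ is not monotone. Then there are entries $y_k\in Y_i$ and $y_l\in Y_j$ with $y_l=qy_k$ and $i>j$. In each case $W_\pi$ contains the factor $v(y_k/y_l)$, as the following table shows.
\[
\begin{array}{c|c|c|c}
i&j&(s,s')&\text{factor in \eqref{W}}\\ \hline
5&4&(y_k,\,y_l)\in A\times L&v(s/s')\\
4,5&3&(y_k,\,y_l)\in(A\cup L)\times Y_3&v(s/s')\\
4,5&1,2&(y_k,\,y_l^{-1})\in(A\cup L)\times(A\cup L)&v(ss')\\
3&1,2&(y_l^{-1},\,y_k)\in(A\cup L)\times Y_3&v(ss')\\
2&1&(y_l^{-1},\,y_k^{-1})\in A\times L&v(s/s')
\end{array}
\]
As $v(q^{-1})=0$, only monotone splittings contribute to \eqref{bPsi}. This yields \eqref{b} and finishes the proof of Theorem \ref{T2}.

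\begin{rem}
In a monotone splitting each class is a union of geometric progressions, and
\[
\prod_{k=0}^{i-1}\prod_{l=0}^{j-1}v(q^{k+l}u)=\frac{(q^ju)_i}{(u)_i},\qquad
\prod_{0\le k<l<i}v(q^{k+l}u)=\frac{(q^iu;q)_i}{(qu;q^2)_i}.
\]
Up to a monomial, each term of \eqref{b} is thus a quotient of $q$-shifted factorials. For $m=1$ and $\alpha$ the $j$th unit vector,
\[
b_\alpha=-t^{n+1}\sum_{\epsilon=\pm1}w(x_j^\epsilon)\prod_{i=0}^n\br{x_i}{tx_j^\epsilon}.
\]
When $n=0$ this equals $(1-t)\{(1-abcd)\bar x_0-e_1(a,b,c,d)+e_3(a,b,c,d)\}$, a multiple of the first Askey--Wilson polynomial.
\end{rem}

\section{Integrality of $J_\lambda$}

This section is devoted to Theorem \ref{T3}.

\medskip
The elements of $\V_m(x)$ with coefficients in $R$ form a free $R$-module with basis $s_\lambda(\bar x)$, $\lambda\subset(m^n)$. By \eqref{schur} and \eqref{kernel}, $(-1)^{|\lambda^*|}B_ms_\lambda(\bar x)$ is the coefficient of $s_{\lambda^*}(\bar y)$ in $\Psi$. By Lemma \ref{Psi} it is an element of $\V_m(\tilde x)$ with coefficients in $R$. Hence $B_m$ preserves integrality, and (a) follows from \eqref{create}.

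\medskip
For (b) we write $B_m$ in a form that does not depend on $n$. Let $\Lambda$ be the ring of symmetric functions in $\xi=(\xi_1,\xi_2,\ldots)$ over $\K[\tau]$, and put
\[
E(u)=\prod_i(1-\xi_iu),\qquad
Q(u)=\frac{E(tu)}{E(u)}=\sum_{k\ge0}g_ku^k,\qquad
\mathcal E=\prod_{j=1}^mE(y_j).
\]
Let $R'=R[t^{-1},\tau]$ and $\Lambda'=R'[g_1,g_2,\ldots]$. The functions $S_\mu=\det(g_{\mu_i-i+j})$ form a basis of $\Lambda$ over $\K[\tau]$, and of $\Lambda'$ over $R'$.

Let $\rho_n$ be the substitution $\xi=(x_1,x_1^{-1},\ldots,x_n,x_n^{-1},0,\ldots)$, $\tau=t^n$. For $\rho_{n+1}$ we use the variables $\tilde x$. Then
\begin{equation}\label{rhoE}
\rho_n\mathcal E=(-1)^{mn}(y_1\cdots y_m)^n\,\Pi_n(x;y).
\end{equation}
If $f\in\Lambda$ is free of $\tau$ and has top homogeneous component $f_k$, of degree $k\le n$, then
\begin{equation}\label{rhotop}
\lim_{s\to\infty}s^{-k}(\rho_nf)(sx)=f_k(x_1,\ldots,x_n)\ne0.
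\end{equation}
In particular, any finite set of $\rho_nS_\mu$ is linearly independent over $\K$ for large $n$.

For $m\ge1$ we define
\begin{equation}\label{G}
G=\frac1{y_1\cdots y_m}\sum_\pi H_\pi(y;\tau)
\prod_{s\in Y_5}\frac{Q(s)}{\tau}\prod_{s\in Y_1}\frac{\tau}{Q(s/t)} .
\end{equation}
By \eqref{rhoE}, the last two products specialize under $\rho_{n+1}$ to $T_\pi\Pi_{n+1}/\Pi_{n+1}$. Hence, for all $n\ge0$,
\begin{equation}\label{rhoG}
\rho_{n+1}G=\frac{\Psi}{y_1\cdots y_m\,\Pi_{n+1}}
=(-1)^{m(n+1)}\frac{(y_1\cdots y_m)^n\,\Psi}{\rho_{n+1}\mathcal E}.
\end{equation}

\begin{lem}\label{Gint}
$G$ is a symmetric formal power series in $y$ with coefficients in $\Lambda'$.
\end{lem}

\begin{proof}
The factors $w(y_k^{\pm1})$ and $v(t^i(y_ky_l)^{\pm1})$ of $W_\pi$ expand in $R'[[y]]$. The other factors have the form $v(t^iy_k/y_l)$. Their denominators, together with $y_1\cdots y_m$, are cleared by the homogeneous polynomial
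\[
\delta=y_1\cdots y_m\prod_{k\ne l}(y_k-y_l)(y_k-ty_l).
\]
Also $H_\pi$ contains $\tau^r$ with $r\ge|Y_5|$. Thus $\delta G\in\Lambda'[[y]]$.

Write a homogeneous component of $\delta G$ with respect to $y$ as a finite sum $\sum_\mu C_\mu(y;\tau)S_\mu$, with $C_\mu\in R'[y]$. Since $\Psi$ has degree $\le n$ in each $\bar y_j$, the right side of \eqref{rhoG} is a symmetric power series in $y$. By the linear independence noted above, $C_\mu(y;t^{n+1})$ lies in the $\K$-space $\delta\,\K[y]^{\mathfrak S_m}$ for all large $n$. By interpolation in $\tau$, so does the coefficient of each power of $\tau$ in $C_\mu$. As $\delta$ is primitive, Gauss's lemma gives $C_\mu/\delta\in R'[y]^{\mathfrak S_m}$.
\end{proof}

Define operators $h_k^\perp$ on $\Lambda$ by $f(u,\xi_1,\xi_2,\ldots)=\sum_ku^k(h_k^\perp f)(\xi)$. Adjoining the variable $u$ multiplies $Q(s)$ by $(1-tus)/(1-us)$, and $\mathcal E$ by $\prod_j(1-uy_j)$. Therefore $h_k^\perp$ preserves $\Lambda'$, and $h_k^\perp\mathcal E=(-1)^ke_k(y)\mathcal E$. By Lemma \ref{Gint} we can expand
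\[
G=\sum_{\nu:\ \nu_1\le m}(-1)^{|\nu|}G_\nu\,e_{\nu_1}(y)e_{\nu_2}(y)\cdots,\qquad G_\nu\in\Lambda',
\]
over partitions $\nu$. For $f\in\Lambda$ we set
\[
\mathcal B_mf=(-1)^m\sum_\nu G_\nu\,h^\perp_{\nu_1}h^\perp_{\nu_2}\cdots\big(f|_{\tau\to\tau/t}\big).
\]
This sum is finite, because $h_k^\perp$ lowers the degree by $k$. Let $\Lambda^{(m)}$ be the $\K[\tau]$-span of the products of at most $m$ elementary symmetric functions.

\begin{prop}\label{lift}
The operator $\mathcal B_m$ preserves $\Lambda'$ and $\Lambda^{(m)}$. For $f\in\Lambda^{(m)}$ and $n\ge0$, one has $\rho_{n+1}\mathcal B_mf=B_m\rho_nf$.
\end{prop}

\begin{proof}
The assertion on $\Lambda'$ is clear. The coefficients of $\mathcal E$ span $\Lambda^{(m)}$, and $\mathcal B_m\mathcal E=(-1)^mG\mathcal E$. By \eqref{G}, $\delta G\mathcal E$ is an $R'[[y]]$-linear combination of products $\prod_jE(t^{i_j}y_j)$, so its coefficients lie in $\Lambda^{(m)}$. The same holds for $G\mathcal E$, since $\Lambda/\Lambda^{(m)}$ is free over $\K[\tau]$. Finally, \eqref{rhoG}, \eqref{kernel} and \eqref{rhoE} give
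\[
\rho_{n+1}\mathcal B_m\mathcal E=(-1)^{mn}(y_1\cdots y_m)^n\,\Psi=B_m\rho_n\mathcal E .
\]
This proves the formula for the coefficients of $\mathcal E$. It extends to $\Lambda^{(m)}$ because $\rho_{n+1}(\tau/t)=\rho_n(\tau)$.
\end{proof}

For $l=\ell(\lambda)$, put $\mathcal J_\lambda=\mathcal B_{\lambda_1}\cdots\mathcal B_{\lambda_l}1$. The spaces $\Lambda^{(m)}$ increase with $m$, so Proposition \ref{lift} applies at each step. It shows that $\mathcal J_\lambda\in\Lambda'$, and that $\rho_n\mathcal J_\lambda=J_\lambda(x_1,\ldots,x_n)$ for all $n\ge l$. Write $\mathcal J_\lambda=\sum_\mu k_{\mu\lambda}(\tau)S_\mu$. Comparing \eqref{rhotop} with \eqref{top} for large $n$, we see that the top component of $\mathcal J_\lambda$ is $c^+_\lambda(\tau)J^A_\lambda(\xi)$. The $k_{\mu\lambda}$ are unique, as their values at $\tau=t^n$ are determined for large $n$. This proves (b).

\medskip
For $\mu=(|\lambda|)$ the coefficient $K_{\mu\lambda}(q,t)$ is a power of $t$ (\cite[VI.8, Examples]{M}). By (b), a common prime factor of all $k_{\mu\lambda}$ must then be one of the irreducible factors $1-abcd\,\tau^2q^it^{-j}$ of $c^+_\lambda(\tau)$. In that case $1-abcd\,q^it^{2n-j}$ would divide \eqref{eval} in $R[t^{-1},a^{-1}]$. This is impossible, since \eqref{eval} is nonzero and none of its factors involves all of $a,b,c,d$. Hence (c) holds, and the proof of Theorem \ref{T3} is complete.

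\section{Reduction to Macdonald polynomials}

We conclude by deriving the operator of \cite{KN} from Theorem \ref{T1}. A superscript $\circ$ denotes the specialization $a=b=c=d=0$. It is defined on $f_\gamma$ by Theorem \ref{T1}, and on $J_\lambda$ by Theorem \ref{T3}(a).

\begin{prop}\label{limit}
The limits $f^A_\gamma(\tilde x)=\lim_{s\to\infty}s^{-m}f^\circ_\gamma(s\tilde x)$ exist and are polynomials in $x_0$. The operator $B^A_m=\sum_\gamma f^A_\gamma T_{q,x}^\gamma$ satisfies
\begin{equation}\label{typeA}
B_m^AJ^A_\lambda(x)=J^A_{(m,\lambda)}(x_0,x)\qquad(\lambda\subset(m^n)),
\end{equation}
and at $x_0=0$ it is the operator of \cite[Theorem 1.1]{KN}.
\end{prop}

\begin{proof}
The proof of Proposition \ref{unique} remains valid with $u-u'$ in place of $\br u{u'}$. It shows that the square matrix $\big(J^A_\lambda(q^\gamma x)\big)$, with $\lambda\subset(m^n)$ and $|\gamma|\le m$, is invertible. By \eqref{raise},
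\[
\sum_{|\gamma|\le m}s^{-m}f^\circ_\gamma(s\tilde x)\cdot s^{-|\lambda|}J^\circ_\lambda(sq^\gamma x)
=s^{-m-|\lambda|}J^\circ_{(m,\lambda)}(s\tilde x).
\]
By \eqref{top}, the matrix of this linear system tends to the invertible matrix above, and its right side tends to $J^A_{(m,\lambda)}(\tilde x)$. Cramer's rule gives the existence of the limits, their polynomiality in $x_0$, and \eqref{typeA}. At $x_0=0$ the right side of \eqref{typeA} is $J^A_{(m,\lambda)}(x)$ for $\ell(\lambda)<n$, and $0$ for $\ell(\lambda)=n$. This is the condition of \cite{KN}, and by the invertibility of the matrix it determines the operator.
\end{proof}

\end{document}
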